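\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newdefinition{defi}{Definition}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}
\begin{frontmatter}
\title{Deciding the existence of telescopers for elementary functions and on Darbouxian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The integral $\int G(x,h)\,dx$ of an elementary function may or may not satisfy a differential equation in the parameters $h$. Risch's method tests one order at a time and never stops when there is no such equation. We prove that the question is decidable: for any elementary function and any number of parameters, an algorithm computes the whole ideal of telescopers, with no bound on order or degree as input. More generally, this holds on every foliation by curves, in any dimension, which is defined by closed algebraic $1$-forms, and the integrand may contain D-finite factors. The proof uses a Laplace transform with respect to the constants of integration. It replaces the problem, which is not holonomic, by finitely many holonomic ones. As applications, we decide whether such an integral is differentially transcendental, and whether a vector field tangent to such a foliation can be solved by quadratures.
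\end{abstract}
\end{frontmatter}

\section{Introduction}

Consider an integral depending on parameters
\begin{equation}\label{eq1}
I(x,h)=\int G(x,h)\,dx,\qquad h=(h_1,\dots,h_m),
\end{equation}
where $G$ belongs to a field $K$ stable under $D=\partial_x$ and $\delta_k=\partial_{h_k}$. Let $C$ be the field of constants of $D$, and $C[\delta]$ the ring of linear differential operators in $\delta_1,\dots,\delta_m$ over $C$. A \emph{telescoper} of $G$ is a non zero $L\in C[\delta]$ such that $LG=Dg$ for some $g\in K$, the \emph{certificate}.

If $G$ is D-finite, a telescoper always exists and can be computed \cite{Lip,Zei,Chy}. Elementary functions are rarely D-finite, and both behaviours occur among them: $\exp(-he^x-e^{-x})$ has the telescoper $h\partial_h^2+\partial_h-1$, whereas $\exp(hx-e^x)$ has none. The algorithms descending from Risch's \cite{Ris,Bro,Sin} find the telescopers of a \emph{given} order. This is used for definite integration in \cite{Raab}, and complete reductions are now available in transcendental Liouvillian towers \cite{CDG}. Trying all orders in turn gives only a semi algorithm. Existence is decidable for hypergeometric and mixed terms \cite{Abr,CCF}, and a sufficient condition for non holonomic functions is given in \cite{CKS}. For elementary functions, to our knowledge, no decision procedure was known, even with one parameter.

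Combot \cite{Com} met the same difficulty when integrating along the transcendental solutions of $y'=F(x,y)$, the parameter being the constant of integration. When the equation has a Darbouxian first integral, he showed that telescopers can be taken with constant coefficients. He computes them given bounds on the order and the degree, and removes the bounds for the foliation $y=\ln x+h$. Our first result removes them for all elementary functions.

Throughout, \textbf{$K$ is finitely generated over $\mathbb{Q}$, and $K$, its derivations and the field $C=\ker D$ are given explicitly}. The derivations $D,\delta_1,\dots,\delta_m$ commute. As usual, $K$ is \emph{elementary} if it is obtained from $C(x)$, $Dx=1$, by successively adjoining algebraic elements and transcendental elements $t$ with $Dt=tDu$ or $Dt=Du/u$, where $u$ lies in the preceding field.

\begin{thm}\label{thm1}
There is an algorithm which takes an elementary field $K$ and $G\in K$, and returns generators of the left ideal $\{L\in C[\delta]: LG\in DK\}$ with their certificates. In particular, the existence of a telescoper is decidable.
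\end{thm}

The proof does not proceed by induction on the tower. It uses only the following property, which extends the Darbouxian case of \cite{Com} to any dimension.

\begin{defi}
Let $q+1$ be the transcendence degree of $K$ over $C$. We call $(K,D)$ \emph{Darbouxian} if $\Omega^1_{K/C}$ has a basis of closed forms $\omega_0,\dots,\omega_q$ such that $\omega_0(D)=1$ and $\omega_i(D)=0$ for $i\geq 1$. Equivalently, $D$ belongs to a basis $X_0=D,X_1,\dots,X_q$ of pairwise commuting $C$-derivations of $K$.
\end{defi}

The abelian integrals $\cF_i=\int\omega_i$, $i\geq1$, are then a complete system of first integrals, and $X_i$ is the derivation with respect to the constant of integration $\cF_i$. The following fields are Darbouxian.
\begin{itemize}
\item Elementary fields. Take $\omega_0=dx$, and $dt/t-du$ or $dt-du/u$ for each transcendental generator. Abelian integrals and Weierstrass functions can be inserted anywhere in the tower in the same way.
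\item Fields of implicitly elementary functions. For the Lambert function $y$, with $z=e^y$ and $x=yz$, take $dx$ and $dz/z-dy$.
\item The field generated by $x,y,\mu$, where $y'=F(x,y)$ has an algebraic integrating factor $\mu$ and no rational first integral. Take $dx$ and $\mu(dy-Fdx)$. The derivation $D_h$ of \cite{Com} is $X_1$.
\item The function field of a Liouville integrable algebraic Hamiltonian system which is not superintegrable. Take the Hamiltonian vector fields of the first integrals.
\end{itemize}

Each $\delta_k$ preserves $C$. The bracket $[\delta_k,X_i]$ is thus a $C$-derivation commuting with $D$, so that
\begin{equation}\label{eq2}
[\delta_k,X_i]=\sum_{j=0}^q c_{kij}X_j,\qquad c_{kij}\in C.
\end{equation}
A \emph{differential module} will be a finite dimensional $K$-vector space $M$ on which the $X_i$ and $\delta_k$ act, with the Leibniz rule and the same commutation relations as on $K$. The basic case is $M=K$. Other modules allow factors $\phi(u)$ in the integrand, with $\phi$ D-finite and $u\in K$.

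\begin{thm}\label{thm2}
Let $(K,D)$ be Darbouxian, with the forms $\omega_i$ given. Let $M$ be a differential module and $G_1,\dots,G_r\in M$. The algorithm \underline{\sf Telescopers} always terminates, and returns generators of the left $C[\delta]$-module
$$\cT=\Big\{(L_1,\dots,L_r)\in C[\delta]^r:\ \sum L_iG_i\in DM\Big\}$$
with their certificates.
\end{thm}

Theorem \ref{thm1} is the case $M=K$, $r=1$, for the first item of the list. Theorem \ref{thm2} also decides whether the integral \eqref{eq1} satisfies any \emph{non linear} differential equation in the parameters (Corollary \ref{cor1}). With $\delta_k=X_k$, it decides solvability by quadratures along a Darbouxian foliation (Corollary \ref{cor2}), which \cite{Com} treats in the plane by a semi algorithm.

The idea is to compute more than is asked. The space $M/DM$ is a module over a polynomial ring $R=C[\xi_1,\dots,\xi_q]$, where $\xi_i$ acts as $X_i$, and we look for all the relations involving both the $\delta_k$ and the $\xi_i$. By Noetherianity, finitely many relations generate the others. The difficulty is to recognize that none is missing. We show in section 3 that this can be tested at finitely many prime ideals of $R$. At each of them, by section 2, the test is a question about the exactness of forms twisted by $\exp(-\sum\xi_i\cF_i)$. This function is hyperexponential on the whole phase space, so holonomic algorithms apply. The same exponential appears in \cite{Com}, where it serves to integrate a telescoper already found. For logarithmic $\omega_i$, the construction is the algebraic Mellin transform of \cite{LS}.

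\section{Structure Theorem}

All the objects below range over explicit countable sets. When an identity is known to have a solution, we can therefore find one by enumeration. We will use the following result of Oaku and Takayama.

\begin{prop}[\cite{OT}, see also \cite{Wal}]\label{propOT}
Let $U$ be a smooth affine variety over a finitely generated field $\kappa$ of characteristic $0$, and $E$ a free $\mathcal{O}(U)$-module of finite rank with an integrable connection. The spaces $H^j_{dR}(U,E)$ have finite dimension. One can compute these dimensions, and the $\kappa$-linear relations between the classes of given closed forms.
\end{prop}

To get this form of the statement, embed $U$ as a closed subvariety of an affine space. The direct image of $E$ is an explicit holonomic module over the Weyl algebra, with the same de Rham cohomology up to a shift. The algorithm of \cite{OT} computes a free resolution whose integration complex is an increasing union of finite dimensional subcomplexes, and an index from which all these subcomplexes are quasi-isomorphic to it. Closed forms are carried to this complex by a diagram chase. No regularity is required of the connection.

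\subsection{Invariant hypersurfaces}

A certificate can have poles where the integrand has none, namely along hypersurfaces invariant under $D$. We first locate them. The argument is a variant of the one of Ax \cite{Ax}.

Choose a smooth affine model $U_0$ of $K/C$ on which $\omega_0,\dots,\omega_q$ are a basis of the $1$-forms. Choose a finite dimensional $C$-space $V$ of closed $1$-forms on $U_0$ which contains the $\omega_i$, contains all the forms with logarithmic poles on a normal crossing compactification, and maps onto $H^1_{dR}(U_0)$. Such a $V$ is computed by resolution of singularities and Proposition \ref{propOT}. Let $w\in\mathcal{O}(U_0)$ be the Wronskian, with respect to $D$, of a $C$-basis of $\{\alpha(D):\alpha\in V\}$. As $\ker D=C$, we have $w\neq0$.

\begin{prop}\label{propinv}
Every non zero prime ideal of $\mathcal{O}(U_0)$ stable under $D$ contains $w$.
\end{prop}

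\begin{proof}
Suppose that such an ideal does not contain $w$. Let $E$ be its residue field, $E_0$ the field of constants of $E$, and $\mathbb{L}$ an algebraic closure of $E_0$. Then $E\otimes_{E_0}\mathbb{L}$ is a field with constants $\mathbb{L}$. It is the function field of a subvariety $Y$ of $U_{0,\mathbb{L}}$, tangent to $D$, with $\dim Y\leq q$ and $w_{|Y}\neq0$.

The restrictions of $\omega_1,\dots,\omega_q$ to $Y$ vanish on $D_{|Y}\neq0$, so they are linearly dependent over $\mathbb{L}(Y)$. Their Lie derivatives along $D$ are zero. A relation of minimal length, with one coefficient equal to $1$, therefore has its coefficients in $\mathbb{L}$. This gives a non zero form $\omega\in V_{\mathbb{L}}$ whose restriction to $Y$ is zero.

We claim that there is a morphism $\psi$ from $U_{0,\mathbb{L}}$ to a connected commutative algebraic group $\mathbf{G}$ such that the pull-backs of the invariant forms are exactly the elements of $V_{\mathbb{L}}$. The invariant forms of the semi-abelian Albanese variety pull back to the logarithmic forms \cite{Iit}. The invariant forms of its universal vector extension are identified with $H^1_{dR}(U_{0,\mathbb{L}})$ \cite[\S10]{Del}. As $U_0$ is affine, the Albanese map lifts to this extension. On a complement of the logarithmic forms, a change of lift modifies the pull-backs by arbitrary exact forms, so we can arrange that they lie in $V_{\mathbb{L}}$. Then $V_{\mathbb{L}}$ is spanned by these pull-backs and by some exact forms $df_j$. Adding one factor $\mathbb{G}_a$ for each $f_j$ proves the claim.

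Let $\mathbf{G}_Y$ be the algebraic subgroup generated by $\psi(Y)-\psi(Y)$, and $\pi:U_{0,\mathbb{L}}\to\mathbf{G}/\mathbf{G}_Y$ the induced map. For large $k$, the alternating sum $Y^{2k}\to\mathbf{G}_Y$ is dominant. Hence an invariant form of $\mathbf{G}$ vanishes on $Y$ if and only if it comes from $\mathbf{G}/\mathbf{G}_Y$. In particular $\omega$ is a pull-back by $\pi$, and $\pi$ is not constant.

Now let $\alpha\in V_{\mathbb{L}}$ be the pull-back by $\pi$ of any invariant form. The function $\alpha(D)$ vanishes on $Y$. Since the Wronskian $w$ does not vanish on $Y$, this forces $\alpha(D)=0$ on $U_{0,\mathbb{L}}$. Thus $d\pi(D)=0$, and $D$ has a non constant first integral in $\mathbb{L}(U_0)$. But the constants of this field are $\mathbb{L}$, because those of $K$ are $C$. This is a contradiction.
\end{proof}

We now invert $w$ and finitely many denominators in $\mathcal{O}(U_0)$. We obtain a ring $A=\mathcal{O}(U)$ and a free $A$-module $M_A$, spanned by a basis of $M$, such that $A$ and $M_A$ are stable under all the $X_i$ and $\delta_k$, and $G_1,\dots,G_r\in M_A$. Put
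$$H=M_A/DM_A.$$

\begin{lem}\label{lemH}
The natural map $H\to M/DM$ is injective.
\end{lem}

\begin{proof}
Suppose that $g\in M$ has a pole of order $k\geq1$ along a prime divisor of $U$, with local equation $z$. By Proposition \ref{propinv}, $Dz$ does not vanish along this divisor. So $Dg$ has a pole of order $k+1$. Hence $Dg\in M_A$ implies $g\in M_A$.
\end{proof}

\subsection{Laplace transform in the constants of integration}

Let $R=C[\xi_1,\dots,\xi_q]$ act on $M_A$ and on $H$ by $\xi_i\mapsto X_i$. Let $\fp$ be a prime ideal of $R$ of height $\ell$, possibly $\fp=0$. Choose $p_1,\dots,p_\ell\in\fp$ generating the maximal ideal of the regular local ring $R_\fp$. Choose $q-\ell$ of the $\xi_i$ which are algebraically independent modulo $\fp$, and let $\kappa\subset R_\fp$ be the field they generate over $C$. An $R_\fp$-module of finite length has finite dimension over $\kappa$. We write $H_\fp[\fp^N]$ for the set of elements of the localization $H_\fp$ which are killed by $\fp^N$.

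\begin{thm}\label{thm3}
Let $N\geq1$, $\rho=\dim_KM$ and $S=R_\fp/(p_1^{N+\rho},\dots,p_\ell^{N+\rho})$. Equip $M_A\otimes_CS$ with the integrable connection $\nabla-\sum_{i\geq1}\xi_i\omega_i$ over $U_\kappa$, where $\nabla$ is the connection of $M$ and $\xi_i$ acts on $S$. There is a computable injective $\kappa$-linear map
$$H_\fp[\fp^N]\longrightarrow H^{q+1-\ell}_{dR}(U_\kappa,M_A\otimes_CS).$$
In particular, $H_\fp[\fp^N]$ has finite dimension over $\kappa$, and one can compute the $\kappa$-linear relations between given elements of it.
\end{thm}

\begin{proof}
For commuting endomorphisms $T_1,\dots,T_k$ of a module $B$, let $\Kos(T;B)$ be the Koszul complex, placed in degrees $0,\dots,k$. Put $P_i=p_i^{N+\rho}$ and $M_\fp=R_\fp\otimes_RM_A$, so that $H_\fp=M_\fp/DM_\fp$.\\

\textbf{From torsion to cocycles}. The kernel of $D$ on $M_A$ is an $R$-module of dimension at most $\rho$ over $C$. The kernel $Z$ of $D$ on $M_\fp$ is its localization. It has length at most $\rho$, and so $\fp^\rho Z=0$.

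Let $f\in M_\fp$ represent an element of $H_\fp[\fp^N]$. Find $g_i\in M_\fp$ with $p_i^Nf=Dg_i$, and put
$$\Theta(f)=(f,\,p_1^\rho g_1,\dots,p_\ell^\rho g_\ell).$$
Each $g_i$ is unique modulo $Z$, so $\Theta(f)$ depends only on $f$, and does so linearly. We have $D(p_i^\rho g_i)=P_if$. Moreover $p_j^Ng_i-p_i^Ng_j\in Z$, which gives
$$P_j\,p_i^\rho g_i-P_i\,p_j^\rho g_j=(p_ip_j)^\rho(p_j^Ng_i-p_i^Ng_j)=0.$$
Thus $\Theta(f)$ is a $1$-cocycle of $\Kos(D,P;M_\fp)$. If $f=Du$, we can take $g_i=p_i^Nu$, and $\Theta(f)$ is the coboundary of $u$. Conversely, if $\Theta(f)$ is a coboundary, its first component shows that $f\in DM_\fp$. We have obtained an injection
\begin{equation}\label{eq3}
H_\fp[\fp^N]\longrightarrow H^1\Kos(D,P;M_\fp).
\end{equation}

\textbf{From cocycles to closed forms}. On $B=M_A\otimes_CR_\fp$, consider the commuting operators
$$D\otimes1,\qquad Y_i=X_i\otimes1-1\otimes\xi_i\quad(1\leq i\leq q),\qquad 1\otimes P_j\quad(1\leq j\leq\ell).$$
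Comparing degrees in $\xi$ shows that $M_A\otimes_CR=\bigoplus_{\alpha\in\mathbb{N}^q}Y^\alpha(M_A\otimes1)$, each $Y^\alpha$ being injective. So $Y$ is a regular sequence on this module. The quotient is $M_A$, on which $\xi_i$ acts as $X_i$. After localization, we get a surjective quasi-isomorphism of degree $-q$
\begin{equation}\label{eq4}
\Kos(D,Y,P;B)\longrightarrow\Kos(D,P;M_\fp).
\end{equation}
On the other hand, $B$ is a free $R_\fp$-module and $P$ is a regular sequence of $R_\fp$. This gives a quasi-isomorphism of degree $-\ell$
\begin{equation}\label{eq5}
\Kos(D,Y,P;B)\longrightarrow\Kos(D,Y;M_A\otimes_CS).
\end{equation}
Since the $\omega_i$ are closed and form the basis dual to the $X_i$, the last complex is the de Rham complex of the statement. So $H^1\Kos(D,P;M_\fp)$ is isomorphic to $H^{q+1-\ell}_{dR}(U_\kappa,M_A\otimes_CS)$, and we compose with \eqref{eq3}.

To compute this map, find by enumeration the $g_i$, and then a cocycle mapping to $\Theta(f)$ under \eqref{eq4}. Such a cocycle exists because \eqref{eq4} is surjective with acyclic kernel. An equality in $M_\fp$ is witnessed by an element of $R\setminus\fp$, which is included in the enumeration. Then apply \eqref{eq5}. The last assertion follows from Proposition \ref{propOT}.
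\end{proof}

\section{Algorithms}

\subsection{The ring of operators}

Extend $\delta_k$ from $C$ to $R$ by $\delta_k(\xi_i)=\sum_{j\geq1}c_{kij}\xi_j$, with the $c_{kij}$ of \eqref{eq2}. These derivations of $R$ commute, by the Jacobi identity. Let $\cD=R[\delta_1,\dots,\delta_m]$ be the corresponding ring of differential operators. It is Noetherian. As $X_0=D$ acts as zero on $H$, this space is a left $\cD$-module. Localization at multiplicative subsets of $R$ makes sense for $\cD$ and its modules.

The ring $\cD$, and the rings $\cD[\sigma]$ and $\cD'$ below, are left Poincar\'e--Birkhoff--Witt rings over $C$. Gr\"obner bases thus compute membership, intersections and kernels for finitely presented modules \cite{BGV}. We use two monomial orders on $\cD$. One compares first the degree in $\delta$. The other compares first the degree in $\xi$ and then the degree in $\delta$, and it eliminates the $\xi_i$. Both are compatible with the commutation relations, because $\delta_k(\xi_i)$ is linear in $\xi$.

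\begin{lem}\label{lemass}
Let $\cN$ be a finitely presented $\cD$-module. One can compute a finite set of prime ideals of $R$ which contains all the associated primes of $\cN$ as an $R$-module. One can also compute the $R$-linear relations between given elements of $\cN$.
\end{lem}

\begin{proof}
Filter $\cN$ by the order in $\delta$. A Gr\"obner basis for the first order gives a presentation of each step of the filtration as an $R$-module, which proves the second assertion. It also gives a presentation of $\mathrm{gr}\,\cN$ over the commutative polynomial ring $\mathrm{gr}\,\cD=R[\eta_1,\dots,\eta_m]$.

An associated prime of $\cN$ is associated to a step of the filtration, and hence to a graded piece. The associated primes of $\mathrm{gr}\,\cN$ over $R$ are the intersections with $R$ of its associated primes over $R[\eta]$. These are finite in number and are computed by primary decomposition.
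\end{proof}

Let $\sigma$ be a new central variable. The lemma holds for $R[\sigma]\subset\cD[\sigma]$, with the same proof. A prime ideal contains $\sigma-j$ for at most one integer $j$. Therefore:
\begin{itemize}
\item[$(*)$] for a finitely presented $\cD[\sigma]$-module, one can compute a finite set of integers such that $\sigma-j$ acts injectively for every integer $j$ outside this set.
\end{itemize}

\subsection{Saturation}

For an element or an ideal $s$ of $R$, let $\Gamma_s\cN$ be the set of elements of $\cN$ killed by a power of $s$. It is a $\cD$-submodule, and we need to compute it. We follow the classical method of the module $\cN s^\sigma$ \cite{Kas,Oak}, in the form given by Brian\c{c}on and Maisonobe \cite{BM}. That method relies on a Bernstein polynomial. Our modules are not holonomic, and we use $(*)$ instead.

Let $\cD'$ be obtained from $\cD[\sigma]$ by adjoining $T$, which commutes with $\cD$ and satisfies $\sigma T=T(\sigma+1)$. Let $\tau$ be the automorphism of $\cD[T]$ which fixes $R[T]$ and sends $\delta_k$ to $\delta_k+\delta_k(s)T$. We write $e_1,\dots,e_r$ for the basis of a free module and for its images in quotients.\\

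\noindent\underline{\sf Saturate}\\
\textsf{Input:} A module $\cN=\cD^r/J$ and a non zero $s\in R$.\\
\textsf{Output:} Generators of $\Gamma_s\cN$.
\begin{enumerate}
\item Eliminate $T$ from the submodule of $\cD'^r$ generated by $\tau(J)$ and the $(\sigma+sT)e_i$. Let $\cP'$ be the quotient of $\cD[\sigma]^r$ by the result.
\item Let $b(\sigma)$ be the product of the $\sigma-j$ over the finite set given by $(*)$ for $\cP'$. Compute the kernels of $b,b^2,\dots$ on $\cP'$ until two consecutive ones agree. Let $\cP$ be the quotient of $\cP'$ by the last one.
\item Using $(*)$, find $k_0\leq0$ such that $\sigma-k$ is injective on $\cP/\sum_i\cD[\sigma]se_i$ for every integer $k<k_0$.
\item Compute the kernel of the map $\cD^r\to\cP/(\sigma-k_0)\cP$, $e_i\mapsto s^{-k_0}e_i$. Return its image in $\cN$.
\end{enumerate}

\begin{prop}\label{propsat}
The algorithm \underline{\sf Saturate} terminates and is correct.
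\end{prop}

\begin{proof}
Step 2 terminates by Noetherianity. Let $u_i$ be the generators of $\cN$. Consider the $\cD[\sigma]$-module $\cE=\cN[1/s][\sigma]\,s^\sigma$, where $\delta_k(us^\sigma)=(\delta_ku+\sigma\delta_k(s)s^{-1}u)s^\sigma$. For $k\in\mathbb{Z}$, put
$$\cP_k=\sum_i\cD[\sigma]\,s^ku_i\,s^\sigma\subset\cE.$$
We have $\cP_{k+1}\subset\cP_k$. The union of the $\cP_k$ is $\cE$, because the $u_is^\sigma$ generate $\cE$ over $\cD[\sigma][1/s]=\bigcup_k\cD[\sigma]s^k$.

We first show that $\cP\simeq\cP_0$. The ring $\cD'$ acts on $\cN[T]$ by
$$\sigma\cdot T^ju=jT^ju-T^{j+1}su,\qquad \delta_k\cdot T^ju=T^j\delta_ku-T^{j+1}\delta_k(s)u.$$
Then $\tau(\delta_k)$ acts on the coefficients of the powers of $T$, so $\cN[T]=\cD[T]^r/\cD[T]\tau(J)$. As $\cD'=\bigoplus_j\cD[T](\sigma+sT)^j$, the relations of step 1 are a presentation of $\cN[T]$ over $\cD'$. Hence $\cP'=\sum_i\cD[\sigma]u_i\subset\cN[T]$. The formulas above show that
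$$\cN[T]\to\cE,\qquad T^ju\mapsto(-1)^j\sigma(\sigma-1)\cdots(\sigma-j+1)\,s^{-j}u\,s^\sigma$$
is $\cD[\sigma]$-linear. This map sends $\cP'$ onto $\cP_0$, and its kernel is $(\Gamma_s\cN)[T]$. Since $(\sigma-j)T^ju=-T^{j+1}su$, every element of the kernel is killed by a product of factors $\sigma-j$ with $j\in\mathbb{Z}$. Conversely, such products act injectively on $\cE$. So step 2 divides $\cP'$ exactly by the kernel, and $\cP\simeq\cP_0$.

The map $u(\sigma)s^\sigma\mapsto s^ku(\sigma+k)s^\sigma$ is a $\cD$-linear bijection of $\cE$. It sends $\cP_0$ to $\cP_k$ and $\cP_1$ to $\cP_{k+1}$, and it transforms multiplication by $\sigma-k$ into multiplication by $\sigma$. By step 3, $\sigma$ is thus injective on $\cP_k/\cP_{k+1}$ for all $k<k_0$. It is then injective on $\cE/\cP_{k_0}$. Therefore the map
$$\cP/(\sigma-k_0)\cP\simeq\cP_{k_0}/\sigma\cP_{k_0}\longrightarrow\cE/\sigma\cE=\cN[1/s]$$
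is injective. It sends $s^{-k_0}e_i$ to $u_i$. So step 4 returns the kernel of $\cN\to\cN[1/s]$, which is $\Gamma_s\cN$.
\end{proof}

For a prime ideal $\fp$, we obtain $\Gamma_\fp\cN$ by intersecting the $\Gamma_s\cN$ over generators $s$ of $\fp$. For $\fp=0$ it is $\cN$.

\subsection{Search for a missing relation}

We call \emph{relation} an element of the kernel of the $\cD$-linear map $\cD^r\to H$, $e_i\mapsto G_i$. Given a module $J$ of relations, we want to know whether the induced map
$$\varphi:\cN=\cD^r/J\longrightarrow H$$
is injective. Fix a prime $\fp$, keep the notations of section 2.2, and put $Q=(\Gamma_\fp\cN)_\fp$. Even when $\varphi$ is injective, $Q$ can have infinite length, because $\fp$ need not be stable under the $\delta_k$. We first remove the directions transverse to $\fp$.

Let $a$ be the rank of the matrix $(\delta_k(p_j))$ modulo $\fp$. After renumbering, its upper left $a\times a$ minor is invertible in $R_\fp$. Row operations give a basis $\partial_1,\dots,\partial_m$ of $\bigoplus_kR_\fp\delta_k$ such that, for $j\leq a$,
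$$\partial_j(p_j)=1,\qquad \partial_k(p_j)=0\quad\hbox{if }k\neq j.$$
As the rank is $a$, the derivations $\partial_{a+1},\dots,\partial_m$ preserve the ideal $\fp R_\fp$. Put
$$Q_0=\{u\in Q:\ p_1u=\dots=p_au=0\}.$$
This set is stable under $R_\fp$ and under $\partial_{a+1},\dots,\partial_m$. For $\alpha\in\mathbb{N}^a$, write $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_a^{\alpha_a}$ and $p^\alpha=p_1^{\alpha_1}\cdots p_a^{\alpha_a}$. The next lemma is the usual argument for Kashiwara's equivalence.

\begin{lem}\label{lemK}
Every element of $Q$ can be written explicitly as a finite sum $\sum\partial^\alpha v_\alpha$ with $v_\alpha\in Q_0$. Let $W\subset Q_0$ be an $R_\fp$-submodule which is stable under $\partial_{a+1},\dots,\partial_m$ and generates $Q$ over $\cD_\fp$. Then every non zero $R_\fp$-submodule of $Q$ contains a non zero element of $W$.
\end{lem}

\begin{proof}
For $v\in Q_0$ and $|\beta|\geq|\alpha|$, the commutation relations give
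\begin{equation}\label{eq6}
p^\beta\partial^\alpha v=(-1)^{|\alpha|}\alpha!\,v\quad\hbox{if }\beta=\alpha,\qquad p^\beta\partial^\alpha v=0\quad\hbox{otherwise}.
\end{equation}
Any $u\in Q$ is killed by $(p_1,\dots,p_a)^{k+1}$ for some $k$. Then $p^\alpha u\in Q_0$ for $|\alpha|=k$, and by \eqref{eq6} the element
$$u-\sum_{|\alpha|=k}\frac{(-1)^k}{\alpha!}\,\partial^\alpha p^\alpha u$$
is killed by $(p_1,\dots,p_a)^k$. The first assertion follows by induction on $k$.

The ordered monomials in $\partial_1,\dots,\partial_m$ span $\cD_\fp$ as a right $R_\fp$-module. Hence $Q=\sum_{\alpha\in\mathbb{N}^a}\partial^\alpha W$. Let $u=\sum\partial^\alpha v_\alpha\neq0$ with $v_\alpha\in W$, and take $\beta$ of maximal length such that $v_\beta\neq0$. By \eqref{eq6}, $p^\beta u=\pm\beta!\,v_\beta$ is a non zero element of $W$.
\end{proof}

\noindent\underline{\sf MissingRelation}\\
\textsf{Input:} Generators of a module $J\subset\cD^r$ of relations.\\
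\textsf{Output:} A relation which is not in $J$, or ``None''.
\begin{enumerate}
\item Compute the finite set of primes of Lemma \ref{lemass} for $\cN=\cD^r/J$.
\item For each $\fp$ in this set do
\begin{enumerate}
\item Compute generators of $\Gamma_\fp\cN$ with \underline{\sf Saturate}. Write each of them as $\sum\partial^\alpha v_\alpha$ with $v_\alpha\in Q_0$. Let $W_0$ be the $R_\fp$-module generated by all these $v_\alpha$, and find $N\geq1$ such that $\fp^NW_0=0$. Set $i=0$.
\item Compute a $\kappa$-basis of $W_i$, and use Theorem \ref{thm3} to compute the kernel of $W_i\to H_\fp[\fp^N]$. If it is not zero, take a non zero element of it, multiply it by a suitable element of $R\setminus\fp$ to get an element of $\ker\varphi$, and return a representative in $\cD^r$.
\item Put $W_{i+1}=W_i+\sum_{k>a}\partial_kW_i$. If $W_{i+1}\neq W_i$, increase $i$ and go to (b).
\end{enumerate}
\item Return ``None''.
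\end{enumerate}

\begin{prop}\label{propmiss}
The algorithm \underline{\sf MissingRelation} terminates. It returns ``None'' if $J$ contains all the relations, and a relation outside $J$ otherwise.
\end{prop}

\begin{proof}
By the Leibniz rule, each $W_i$ is a finitely generated $R_\fp$-submodule of $Q_0$. It is killed by $\fp^N$, because $\partial_k$ preserves $\fp^NR_\fp$ for $k>a$. So $W_i$ has finite dimension over $\kappa$ and maps to $H_\fp[\fp^N]$. Lemma \ref{lemass} gives a presentation of $W_i$, and hence a $\kappa$-basis.

As long as the loop (b), (c) continues, the $W_i$ increase strictly and inject into $H_\fp[\fp^N]$. This space has finite dimension by Theorem \ref{thm3}, so the loop stops. An element returned in step 2(b) is a relation. It is not in $J$, since its image in $\cN_\fp$ is not zero.

Suppose now that ``None'' is returned and that $\ker\varphi\neq0$. As $R$ is Noetherian, $\ker\varphi$ contains an element $u$ whose annihilator in $R$ is a prime ideal $\fp$. This prime belongs to the set of step 1. The element $u$ lies in $\Gamma_\fp\cN$, and its image in $Q$ is not zero. So the kernel of $Q\to H_\fp$ is not zero. For this $\fp$, the loop stopped with $W_{i+1}=W_i$, and so $W=W_i$ satisfies the hypotheses of Lemma \ref{lemK}. The kernel therefore contains a non zero element of $W_i$, which step 2(b) has excluded.
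\end{proof}

\subsection{Telescoper search}

\noindent\underline{\sf Telescopers}\\
\textsf{Input:} A Darbouxian field $K$ with its forms $\omega_i$, the derivations $\delta_k$, a differential module $M$ and $G_1,\dots,G_r\in M$.\\
\textsf{Output:} Generators of $\cT$ with their certificates.
\begin{enumerate}
\item Compute $A$ and $M_A$ as in section 2.1. Set $J=0$.
\item While \underline{\sf MissingRelation}$(J)$ returns a relation $L$, replace $J$ by $J+\cD L$.
\item Eliminate $\xi_1,\dots,\xi_q$ to get generators of $J\cap C[\delta]^r$.
\item Find a certificate for each generator by enumeration, and return them.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm2}]
In step 2, the submodule $J$ of the Noetherian module $\cD^r$ increases strictly at each iteration, so the loop stops. By Proposition \ref{propmiss}, $J$ is then the kernel of $\cD^r\to H$. By Lemma \ref{lemH}, it is also the kernel of $\cD^r\to M/DM$. Hence $J\cap C[\delta]^r=\cT$. The certificates exist, so step 4 terminates.
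\end{proof}

\section{Applications}

\subsection{Differential transcendence}

Let $E$ be a differential extension of $K$, and $E_0$ the field of constants of $D$ in $E$. We recall why linear relations control all the algebraic ones.

\begin{lem}\label{lemO}
Let $I_1,\dots,I_s\in E$ with $DI_j=f_j\in K$. Then the $I_j$ are algebraically dependent over $KE_0$ if and only if the $f_j$ are $C$-linearly dependent modulo $DK$.
\end{lem}

\begin{proof}
If $\sum c_jf_j=Dg$ with $c_j\in C$ and $g\in K$, then $\sum c_jI_j-g\in E_0$. Conversely, if the $I_j$ are dependent, Ostrowski's theorem \cite{Kol} gives $c_j\in E_0$, not all zero, such that $g=\sum c_jI_j\in KE_0$. As $C$ is the field of constants of $K$, the ring $K\otimes_CE_0$ has no proper non zero $D$-stable ideal, and $KE_0$ is its field of fractions. Since $Dg$ belongs to this ring, the ideal of denominators of $g$ is $D$-stable. So $g\in K\otimes_CE_0$. It remains to apply to the identity $\sum c_jf_j=Dg$ a $C$-linear form on $E_0$ which does not kill all the $c_j$.
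\end{proof}

\begin{cor}\label{cor1}
Let $K$ be Darbouxian, for example elementary, and $G_1,\dots,G_r\in K$. Let $I_j$ satisfy $DI_j=G_j$ in an extension $E$ with commuting derivations $D,\delta_k$. One can decide whether the $I_j$ and all their derivatives in the parameters are algebraically independent over $KE_0$.
\end{cor}

\begin{proof}
We have $D\delta^\alpha I_j=\delta^\alpha G_j$. By Lemma \ref{lemO}, independence is equivalent to $\cT=0$.
\end{proof}

\subsection{Solving by quadratures}

Any algebraic vector field tangent to our foliation can be written $G^{-1}D$, after a finite extension of $K$. Its solutions are given by
$$\cF_1=c_1,\ \dots,\ \cF_q=c_q,\qquad \mathcal{J}=t+c_0,\qquad\hbox{where }D\mathcal{J}=G.$$
Embed $C$ in $\mathbb{C}$, and view $K$ as a field of meromorphic functions on a small ball of $U(\mathbb{C})$. Following \cite[\S5]{Com}, we say that $G^{-1}D$ is \emph{solvable} if $\mathcal{J}$ can be chosen Liouvillian as a function of all the $q+1$ variables.

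\begin{cor}\label{cor2}
For $K$ Darbouxian and $G\in K^*$, one can decide whether $G^{-1}D$ is solvable, and compute $\mathcal{J}$ when it is.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm2} with $\delta_k=X_k$, $1\leq k\leq q$. It gives an ideal $\cT$ of the commutative ring $C[X_1,\dots,X_q]$. We show that solvability is equivalent to $\cT$ having finite codimension, which a Gr\"obner basis decides.

If $\mathcal{J}$ is Liouvillian, its derivatives $X^\alpha\mathcal{J}$ generate a field of finite transcendence degree. By Lemma \ref{lemO}, $\cT$ has finite codimension.

Conversely, assume that the codimension is finite. If it is zero, we take $\mathcal{J}\in K$. Otherwise let $f$ be a column, with first entry $G$, representing a basis of $C[X]G$ modulo $DK$. Then $X_if=A_if+Dg_i$, with commuting matrices $A_i$ over $C$ and columns $g_i$ over $K$. The columns $z_{ij}=(X_i-A_i)g_j-(X_j-A_j)g_i$ are killed by $D$, so they have entries in $C$. Put $\Lambda=\sum A_i\cF_i$ and
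$$\theta=e^{-\Lambda}\Big(f\omega_0+\sum_{i\geq1}g_i\omega_i\Big),\qquad\hbox{so that}\qquad d\theta=e^{-\Lambda}\sum_{i<j}z_{ij}\,d\cF_i\wedge d\cF_j.$$
The right side is a closed form whose coefficients are exponential polynomials in $\cF_1,\dots,\cF_q$. Integrating one variable at a time, we write it $d\beta$, where $\beta$ is a combination of the $d\cF_i$ with coefficients of the same kind. Since $\beta(D)=0$ and $D\Lambda=0$, the first entry of $e^\Lambda\int(\theta-\beta)$ is a Liouvillian solution $\mathcal{J}$.
\end{proof}

\section{Examples}

In the two examples below, the test of section 3.3 can be done by hand.\\

\noindent\textbf{Example} 1: $G=\exp(hx-e^x)$.\\
Here $C=\mathbb{Q}(h)$ and $K=C(x,y,z)$, with $y=e^x$ and $z=G$. The derivations with respect to the constants of integration are $X_1=y\partial_y-yz\partial_z$ and $X_2=z\partial_z$. We have $X_2G=G$ and $(X_1+h)G=DG$. Let $J$ be generated by the relations $\xi_1+h$ and $\xi_2-1$. Then $\cN=\bigoplus_jC\delta^j$, and the only prime to consider is $\fp=(\xi_1+h,\xi_2-1)$. It is not stable under $\delta$. We get $a=1$ and $W_0=W_1=C\cdot1$, so $J$ contains all the relations as soon as $G\notin DK$.

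If $G\in DK$, then $Du+(h-y)u=1$ has a solution $u\in C(x,y)$. It must be a Laurent polynomial in $y$ of degree $-1$. Its lowest coefficient $u_j\in C(x)$ then satisfies $u_j'+(j+h)u_j=0$, which is impossible. Hence $J\cap C[\delta]=0$ and there is no telescoper of any order. This recovers the known differential transcendence of the incomplete Gamma function in its parameter.\\

\noindent\textbf{Example} 2: $G=\exp(-h_1e^x-h_2e^{\sqrt2x})$.\\
Here $C=\mathbb{Q}(\sqrt2)(h_1,h_2)$ and $K=C(x,y_1,y_2,z)$, with $y_1=e^x$, $y_2=e^{\sqrt2x}$ and $z=G$. We have $X_i=y_i\partial_{y_i}-h_iy_iz\partial_z$ for $i=1,2$, and $X_3=z\partial_z$. Let $J$ be generated by the relations
$$\xi_1-h_1\delta_1,\qquad\xi_2-h_2\delta_2,\qquad\xi_1+\sqrt2\xi_2,\qquad\xi_3-1.$$
Then $\cN\simeq R/\fp\simeq C[\xi_2]$, where $\fp=(\xi_1+\sqrt2\xi_2,\xi_3-1)$ is no longer maximal.

A missing relation would give a non zero polynomial $P(y_2)$ and a solution $u\in C(x,y_1,y_2)$ of $Du-(h_1y_1+\sqrt2h_2y_2)u=P(y_2)$. As before, $u$ is a Laurent polynomial in $y_1$ of degree $-1$. Its lowest coefficient satisfies $Du_j/u_j=\sqrt2h_2y_2-j$. This is impossible, since a logarithmic derivative in $C(x,y_2)$ has degree at most $0$ in $y_2$. Eliminating $\xi$, we find that the ideal of telescopers is generated by
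$$h_1\partial_{h_1}+\sqrt2\,h_2\partial_{h_2},$$
with certificate $G$. So the integral satisfies a partial differential equation in $h_1,h_2$, but no ordinary differential equation in $h_1$ or in $h_2$.

\section{Conclusion}

On a Darbouxian foliation, and in particular for elementary functions, no bound is needed to find all the telescopers or to prove that there are none. Two questions remain open here. The first is complexity. Termination rests on Noetherianity and several steps use enumeration, so we obtain no estimate, and a practical version would need the reductions of \cite{CDG}. The second concerns foliations which are not defined by closed forms, such as general Liouvillian towers, or the planar Liouvillian and Riccati cases of \cite{Com}. There the derivations with respect to the constants of integration do not form a commuting basis defined over $K$, and our proof of Theorem \ref{thm3} does not apply.

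\end{document}
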